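# Computing tree-cut width exactly in time $2^{O(w^2)}n$, with a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds a tree-cut decomposition of width at most $w$, whenever one exists, in time $2^{O(w^2)}n+O(m)$. The dependence on $w$ is optimal under the Exponential Time Hypothesis. We also give a 2-approximation that runs in time $2^{O(w)}n+O(m)$.

## 1. Introduction

Tree-cut width, written $\mathrm{tcw}$, was introduced by Wollan [17] as the analogue of treewidth for immersions. To our knowledge, the best previous results on computing it are the following.

* Kim, Oum, Paul, Sau and Thilikos [10] proved the problem NP-complete. They gave an algorithm that, in time $2^{O(w^2\log w)}n^2$, finds a decomposition of width at most $2w$ or reports that $\mathrm{tcw}(G)>w$. They asked whether the approximation factor, the dependence on $w$, or the dependence on $n$ can be improved. They expected an exact algorithm to have a worse dependence on $w$.
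* Giannopoulou, Kwon, Raymond and Thilikos [7] bounded the size of the immersion obstructions for tree-cut width. Generating and testing these obstructions *decides* whether $\mathrm{tcw}(G)\le w$ in time $f(w)n$, for some computable $f$.

Korhonen and Oum [13] recently showed how to compute the branch-width $k$ of a connectivity function in time $2^{O(k^2)}n^{O(1)}$. This covers carving-width. It does not cover tree-cut width, where tree nodes may have degree $w$ and vertices may have unbounded degree.

We prove three new results. Graphs are loopless multigraphs with $n$ vertices and $m$ edges, and all algorithms are deterministic.

**Theorem 1.** Given $G$ and $w$, in time $2^{O(w^2)}n+O(m)$ one can find a tree-cut decomposition of width at most $w$, or correctly report that $\mathrm{tcw}(G)>w$.

**Theorem 2.** Given $G$ and $w$, in time $2^{O(w)}n+O(m)$ one can find a tree-cut decomposition of width at most $2w$, or correctly report that $\mathrm{tcw}(G)>w$.

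**Theorem 3.** Unless the Exponential Time Hypothesis (ETH) fails, no algorithm decides whether $\mathrm{tcw}(G)\le w$ in time $2^{o(w^2)}n^{O(1)}$, even for simple graphs.

Theorem 1 improves the algorithm of [10] in all three respects at once, and Theorem 3 shows that its exponent has the right order.

**Method and credits.** Section 3 obtains the stated dependence on $w$ with a polynomial dependence on $n$. It repeatedly replaces a decomposition by several restricted copies of itself. This idea goes back to Bellenbaum and Diestel [1] and was developed in [6, 7, 11]; see [18] for recent related work on unbreakable decompositions. Our main observation is that when no two-way replacement improves a node, an exact $w$-way replacement can be found by bin packing important cuts.

Sections 4 and 5 reduce the problem, in linear time, to graphs of size bounded in terms of $w$. We use a variant of the titanic sets of Robertson and Seymour [16]. Splitting along cuts with two titanic sides, and the uncrossing arguments behind it, follow Korhonen [12] and Korhonen and Oum [13]. Shrinking the graph in rounds and then undoing the contractions follows Bodlaender [2].

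## 2. Preliminaries

For $X\subseteq V=V(G)$, let $\bar X=V\setminus X$. Write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The *order* of $X$ is $d(X)=e(X,\bar X)$. We use

$$d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2e(X\setminus Y,Y\setminus X),\tag{1}$$

$$d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X).\tag{2}$$

*Contracting* $A$ means identifying it to one vertex and deleting loops. The result is $G/A$. We write $x^+=\max(x,0)$.

A *tree-cut decomposition* is a tree $T$ with disjoint, possibly empty bags $X_t$, for $t\in V(T)$, whose union is $V$. Each tree edge divides $V$ into two *sides*, and its order is the order of either side. The *torso* at $t$ is obtained by contracting, for each component of $T-t$, the union of its bags if that union is nonempty.

The *3-center* at $t$ is obtained from the torso by repeatedly suppressing vertices outside $X_t$ of degree at most 2. To suppress a vertex, delete it and, if it had two distinct neighbours, join them by a new edge. The *width* is the maximum of the orders of the tree edges and the numbers of vertices of the 3-centers. The minimum width is $\mathrm{tcw}(G)$.

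### Layouts

A *layout* of $G$ is a tree in which the vertices of $G$ label distinct leaves. Tree edges have sides and orders as above. The *branches* of an unlabelled node $t$ are the nonempty label sets of the components of $T-t$. The *degree* of $t$ is its number of branches.

The *adhesion* of a layout is the largest order of a tree edge with at least two vertices on each side, or 0 if there is no such edge. The *width* is the maximum of the adhesion and all degrees. For the given integer $w$, put

$$\mathrm{cost}(t)=\sum_{P\text{ a branch of }t}\min(d(P),w).$$

Define two classes of connected graphs:

* $\mathcal W$ consists of those with a layout of width at most $w$.
* $\mathcal C$ consists of those with a layout of adhesion at most $w$ in which every cost is at most $w^2$.

Clearly $\mathcal W\subseteq\mathcal C$.

We *reduce* a layout by repeatedly deleting unlabelled leaves and suppressing nodes with two neighbours. This preserves the branches of the surviving nodes and does not increase the adhesion. A reduced layout has fewer than $n$ inner nodes, each of degree at least 3. The edges counted in its adhesion are exactly the *inner edges*, those joining two inner nodes. If $G$ is connected, the degree of an inner node is at most its cost.

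**Lemma 4.** To prove Theorem 1 (respectively, Theorem 2), it suffices to solve the following problem within the stated time. Given $w\ge3$ and a connected graph $G$ with $n\ge3$ and edge multiplicities at most $2w+1$, find a layout of width at most $w$ (respectively, $2w$), or conclude that $G\notin\mathcal W$.

*Proof.* A reduced layout of width $w'$ of a graph with $n\ge 3$ gives a tree-cut decomposition: put each vertex in the bag of the neighbour of its leaf, and delete the leaves. All orders and all torso sizes are then at most $w'$.

Conversely, take a tree-cut decomposition of a 3-edge-connected graph, and attach each $v\in X_t$ as a new leaf at $t$. The branches of $t$ correspond to the vertices of its torso. If there are at least two, each has order at least 3, so nothing is suppressed. Hence

$$\text{if $G$ is 3-edge-connected and $n\ge3$, then $\mathrm{tcw}(G)$ is the minimum width of a layout.}\tag{3}$$

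In particular, such a graph has tree-cut width at least 3.

For general $G$ we use the standard structure of 3-edge-connected components [3, 15]. These are the classes of the relation "joined by three edge-disjoint paths", and they can be computed in linear time. After contracting all classes, every edge lies on at most one cycle. For a class $C$, form $G_C$ from $G[C]$ as follows: for each such cycle through $C$, join the ends in $C$ of its two edges at $C$, if these ends are distinct. Each $G_C$ with at least two vertices is 3-edge-connected and is immersed in $G$. Tree-cut width is monotone under immersions [17], so $\mathrm{tcw}(G_C)\le\mathrm{tcw}(G)$.

Suppose each $G_C$ has a decomposition with orders and torso sizes at most $w'$, where $w'\ge2$. For a cycle through classes $C_1,\dots,C_\ell$, choose an end $u_i\in C_i$ of a cycle edge, and join the nodes containing $u_1,\dots,u_\ell$ in a path. For a bridge, join the nodes containing its ends. Join the trees of different connected components arbitrarily. Old tree edges keep their orders. New tree edges have order at most 2, so all new torso vertices are suppressed. This gives, in linear time, a decomposition of $G$ of width at most $w'$.

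A class with at most two vertices can use a single bag, so this also settles $w=2$. A graph has tree-cut width at most 1 exactly when it is a forest, and 0 exactly when it is empty.

Finally, cap the multiplicities in each $G_C$ at $2w+1$. This takes linear time and preserves $\min(d(X),2w+1)$ for all $X$. It therefore does not change which layouts have width at most $w$, or at most $2w$. ∎

From now on, through Section 5, $G$ is connected and $w\ge3$.

### Covering by important cuts

We use the theorem on important cuts [14, 4] in the following form; see [5, Section 8.2].

**Fact 5.** Given a nonempty $Z\subseteq V$, a vertex $v\notin Z$ and an integer $j$, one can compute in time $4^j(n+m)^{O(1)}$ a family $\mathcal I(v,Z,j)$ of at most $4^j$ sets, each containing $v$, avoiding $Z$ and having order at most $j$. Every set that has these three properties and induces a connected subgraph is contained in a member of $\mathcal I(v,Z,j)$.

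A family of sets with positive integer prices is *$(r,b)$-packable* if it can be divided into at most $r$ groups, each of total price at most $b$.

**Lemma 6.** Let $U\subseteq V$. For each $v\in U$ and $1\le j\le b$, suppose we are given a list $\mathcal L(v,j)$ of at most $17^j$ sets containing $v$, each with price $j$. There is an algorithm, running in time $2^{O(rb)}n^{O(1)}$, that either fails or returns an $(r,b)$-packable cover of $U$ by listed sets, together with its groups. It does not fail if the following holds:

> (∗) $U$ has an $(r,b)$-packable cover by subsets $C$ with prices $j(C)$ such that, for every $C$ and every $v\in C$, some member of $\mathcal L(v,j(C))$ contains $C$.

*Proof.* Take the first uncovered vertex $v$, and branch on $j$ and on a member of $\mathcal L(v,j)$. Repeat, keeping the total price at most $rb$. There are at most $2^x17^x$ sequences of total price $x$. Each cover found has at most $rb$ members, so its packability can be tested in time $2^{O(rb)}$ by dynamic programming over subsets.

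Assume (∗). Follow the branch that, for each $v$, picks some $C\ni v$ and a member of $\mathcal L(v,j(C))$ containing $C$. No $C$ is picked twice, so this branch produces a packable cover. ∎

## 3. Improving a layout

**Proposition 7.** Let $n\ge3$.

(a) In time $2^{O(w)}(n+m)^{O(1)}$ one can find a layout of width at most $2w$ or conclude that $G\notin\mathcal C$.

(b) If $w\ge11$, then in time $2^{O(w^2)}(n+m)^{O(1)}$ one can find a layout of width at most $w$ or conclude that $G\notin\mathcal W$.

We maintain a reduced layout $T$ of adhesion at most $w$, starting from a star. For an inner node $u$, let $F_u$ be the set of edges of $G$ joining different branches of $u$. Call $u$ *bad* if its degree exceeds $w$ and $|F_u|>3w$. Put

$$\varphi(u)=(|F_u|-2w)^+,\qquad \Phi(T)=\sum_{u\text{ bad}}\varphi(u)^2 .$$

Initially $\Phi\le m^2$.

Fix a bad node $t$, root $T$ at $t$, and write $F=F_t$. Let $f(X)$ be the number of edges of $F$ with at least one end in $X$. The function $f$ is monotone and subadditive, and $f(X)+f(\bar X)\ge|F|>3w$.

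For an inner node $u\ne t$, let $Y_u$ be the set of labels below $u$. No edge of $F$ has both ends in $Y_u$, so

$$f(Y_u)\le d(Y_u)\le w.\tag{4}$$

Call $X$ *compatible* if $d(X)\le w$ and $d(X\cap Y_u)\le d(Y_u)$ for every inner node $u\neq t$.

### Refinement

Let $X_1,\dots,X_h$, with $2\le h\le w$, be a partition of $V$ into compatible sets and singletons. To *refine* $T$ along it, create a new root $\rho$. Attach each singleton part to $\rho$ as a leaf. For each other part $X_i$, take a copy of $T$ that retains only the labels in $X_i$, and join the copy $t_i$ of $t$ to $\rho$. Then reduce the layout.

**Lemma 8.** The refined layout has adhesion at most $w$, and $\rho$ is not bad. For each inner node $u\ne t$, the copies of $u$ together contribute no more to $\Phi$ than $u$ did. Moreover,

$$|F_{t_i}|=|F|-f(\bar X_i)+d(X_i)\le f(X_i)+d(X_i).\tag{5}$$

*Proof.* Compatibility gives the adhesion bound, and $\rho$ has degree $h\le w$. The set $F_{t_i}$ consists of the edges of $F$ inside $X_i$ and the edges leaving $X_i$. This gives (5).

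Let $u_i$ be the copy of $u$ for $X_i$. Let $a$ and $a_i$ count the edges of $F_u$ inside $Y_u$ and inside $Y_u\cap X_i$, respectively. Then

$$|F_u|=a+d(Y_u),\qquad |F_{u_i}|=a_i+d(Y_u\cap X_i)\le a_i+d(Y_u),\qquad \sum_i a_i\le a.$$

The degree of $u_i$ is at most that of $u$. Thus $u_i$ is bad only if $u$ is bad. With $c=2w-d(Y_u)\ge0$, we have

$$\sum_i\varphi(u_i)\le\sum_i(a_i-c)^+\le(a-c)^+=\varphi(u).$$

Hence $\sum_i\varphi(u_i)^2\le\varphi(u)^2$. ∎

### Nodes with a split

A *split* of $t$ is a set $X$ with $d(X)\le w$, $f(X)>d(X)$ and $f(\bar X)>d(X)$.

**Lemma 9.** In time $2^{O(w)}(n+m)^{O(1)}$ one can decide whether $t$ has a split and, if it does, find a refinement that decreases $\Phi$.

*Proof.* We first find a split of minimum order. Fix a set $W$ of $2w+1$ edges of $F$. Test every member of $\mathcal I(v,Z,j)$, for every nonempty set $Z$ of ends of edges of $W$, every $v\notin Z$ and every $j\le w$.

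To see that this works, let $X$ be a split of minimum order. By symmetry, assume that more than $w$ edges of $W$ have an end in $\bar X$. Let $Z$ be the set of ends of edges of $W$ that lie in $\bar X$. The orders of the components of $G[X]$ sum to $d(X)$, so some component $C$ has $f(C)>d(C)$. Take $v\in C$ and a member $C'\supseteq C$ of $\mathcal I(v,Z,d(C))$. Then $f(C')>d(C')$ and $f(\overline{C'})\ge f(Z)>w$. So $C'$ is a split of order at most $d(X)$.

Next we show that every split $X$ of minimum order is compatible. Suppose $d(X\cap Y)>d(Y)$ for some $Y=Y_u$. Put $X'=X\cup Y$ and $b=e(X\setminus Y,Y\setminus X)$. By (1),

$$d(X')<d(X)-2b.$$

No edge of $F$ lies inside $Y$. Therefore an edge counted by $f(\bar X)$ but not by $f(\overline{X'})$ joins $Y\setminus X$ to $X\setminus Y$. It follows that

$$f(\overline{X'})\ge f(\bar X)-b>d(X'),\qquad f(X')\ge f(X)>d(X').$$

So $X'$ is a split of smaller order, a contradiction.

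Thus both $X$ and $\bar X$ are compatible, and we refine along them. By (5), $|F_{t_1}|$ and $|F_{t_2}|$ are each less than $|F|$, and their sum is at most $|F|+2w$. Hence $\varphi(t_1)$ and $\varphi(t_2)$ are each less than $\varphi(t)$, and their sum is at most $\varphi(t)$. So $\varphi(t_1)^2+\varphi(t_2)^2<\varphi(t)^2$, and $\Phi$ decreases by Lemma 8. ∎

### Nodes without a split

Suppose now that the bad node $t$ has no split. Call $X$ *small* if $d(X)\le w$ and $f(X)\le w$. We need two facts.

**(S1)** If $d(X)\le w$ and $f(X)\le2w$, then $f(X)\le d(X)$. In particular, $X$ is small.

Indeed, $f(\bar X)>w\ge d(X)$, and $X$ is not a split.

**(S2)** Every reduced layout of adhesion at most $w$ has an inner node each of whose branches is small or a singleton.

Indeed, every inner edge has a small side, because there is no split. Orient each inner edge away from a small side, and take a sink among the inner nodes.

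**Lemma 10.** If $G\in\mathcal C$, then $\mathrm{cost}(t)\le2w^2$.

*Proof.* Apply (S2) to a reduced layout witnessing $G\in\mathcal C$, obtaining a node $t^*$. Let $B$ be the set of vertices of degree greater than $w$ that form singleton branches of $t^*$. The other branches $X_1,\dots,X_h$ of $t^*$ are small and partition $V\setminus B$.

The branches of $t$ that meet $B$ contribute at most $w|B|$ to $\mathrm{cost}(t)$. The order of a branch of $t$ equals the number of ends of edges of $F$ in it. So the remaining branches of $t$ contribute at most $2\sum_i f(X_i)$. By (S1),

$$\mathrm{cost}(t)\le w|B|+2\sum_i d(X_i)\le2\,\mathrm{cost}(t^*)\le2w^2.\qquad∎$$

**Lemma 11.** In time $2^{O(w^2)}(n+m)^{O(1)}$ one can find a refinement that decreases $\Phi$, or conclude that $G\notin\mathcal W$.

*Proof.* **Finding a cover.** For each $1\le j\le w$, fix a set $W_j$ of $2j+1$ edges of $F$. Let $\mathcal L(v,j)$ be the union of the families $\mathcal I(v,Z,j)$ over all $Z\not\ni v$ such that $Z$ is the set of ends of some $j+1$ edges of $W_j$. Every member $X$ has $f(\bar X)>j\ge d(X)$. As $X$ is not a split,

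$$f(X)\le d(X)\le j.\tag{6}$$

In addition, put $\{v\}$ in $\mathcal L(v,w)$. Each list has at most $\binom{2j+1}{j+1}4^j+1\le17^j$ members. Apply Lemma 6 with $U=V$ and $r=b=w$.

We claim that (∗) holds if $G\in\mathcal W$. By (S2), $V$ then has a partition into at most $w$ parts, each small or a singleton. Give each singleton part price $w$. Break each other part into its connected components, and give each component $C$ price $d(C)\ge1$. This cover is $(w,w)$-packable. If such a component has order $j$, then $f(C)\le j$ by (S1). So $C$ avoids both ends of some $j+1$ edges of $W_j$. Fact 5 now gives (∗).

If the algorithm fails, we may therefore conclude that $G\notin\mathcal W$. Otherwise, take the union of each group. An added singleton has price $w$ and so is alone in its group. Every other union is small, by (6) and subadditivity. We obtain a cover of $V$ by at most $w$ sets, each small or a singleton.

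**Making the cover a compatible partition.** Apply the following operations while possible.

1. Delete an empty member, or a non-small singleton that is covered by another member.
2. If two small members $X,X'$ intersect, then by (2) we may assume $d(X\setminus X')\le d(X)$. Replace $X$ by the small set $X\setminus X'$.
3. If a small member $X$ has $d(X\cap Y_u)>d(Y_u)$ for some $u$, replace it by $X\cup Y_u$.

In operation 3, (1) gives $d(X\cup Y_u)<d(X)$, and (4) gives $f(X\cup Y_u)\le2w$. So the new member is small by (S1).

The total order of the small members is initially at most $w^2$. Operation 3 decreases it. Operations 1 and 2 do not increase it, and they delete or shrink a member. The process therefore stops after polynomially many steps.

The result is a partition of $V$ into at most $w$ parts, each a singleton or a small compatible set. It has at least two parts, since $V$ is neither. Refine along it. By (5), every copy of $t$ has $|F_{t_i}|\le2w$ and so is not bad. By Lemma 8, $\Phi$ decreases. ∎

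### Proof of Proposition 7

To *merge* two branches $P,Q$ of a node, move their subtrees to a new neighbour of that node. This creates a node of degree 3 and an edge of order at most $d(P)+d(Q)$. The branches of all other nodes are unchanged.

**(a)** Apply Lemma 9 until no bad node has a split. This takes at most $m^2$ refinements. If a bad node now has cost greater than $2w^2$, then $G\notin\mathcal C$ by Lemma 10. A node that is not bad has cost at most $\max(w^2,6w)\le2w^2$. So we may assume that every node has cost at most $2w^2$.

At each node, give each branch $P$ weight $\min(d(P),w)\ge1$. While there are more than $2w$ branches, two of them have weight less than $w$. Merge these two, and give the new branch the sum of their weights. Throughout, a branch of weight less than $w$ has order at most its weight. So every new edge has order less than $2w$, and the final width is at most $2w$.

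**(b)** While there is a bad node, apply Lemma 9 to it, or Lemma 11 if it has no split. After at most $m^2$ refinements, either we have concluded that $G\notin\mathcal W$ or no node is bad.

In the latter case, the branches of a node of degree greater than $w$ have total order at most $6w$. There are at least 12 of them, so two have total order at most $w$. Merge these two. The total order does not increase, so we can repeat until the degree is $w$. ∎

## 4. Titanic sets

Fix an integer $p\ge5$. A nonempty set $A\subsetneq V$ is *titanic* if it is not the union of at most $p$ subsets, each of order less than $d(A)$. This depends only on the orders of the subsets of $A$. It is therefore unaffected by contracting sets disjoint from $A$.

**Lemma 12.** In time $2^{O(p\,d(A))}(n+m)^{O(1)}$ one can certify that $A$ is titanic, or find at most $p$ subsets showing that it is not.

*Proof.* A set of order 1 is titanic, since $G$ is connected. Otherwise apply Lemma 6 with $U=A$, $r=p$, $b=d(A)-1$ and $\mathcal L(v,j)=\mathcal I(v,\bar A,j)$. If it succeeds, the unions of the groups are the required subsets. Conversely, if such subsets exist, then their components, priced by their orders, satisfy (∗). ∎

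**Lemma 13.** Let $A$ be titanic.

(a) The preimage in $G$ of a titanic set of $G/A$ is titanic.

(b) If $A\subseteq X\subsetneq V$ and $d(Y)\ge d(X)$ whenever $A\subseteq Y\subseteq X$, then $X$ is titanic.

*Proof.* Suppose a set $X\supseteq A$ is the union of $Y_1,\dots,Y_p$, each of order less than $d(X)$. Since $A$ is titanic, some $i$ satisfies $d(Y_i\cap A)\ge d(A)$. For every such $i$, (1) gives $d(Y_i\cup A)\le d(Y_i)<d(X)$. This proves (b).

For every other $i$, we have $d(A\setminus Y_i)\ge d(A)$, again because $A$ is titanic. Then (2) gives $d(Y_i\setminus A)\le d(Y_i)$. Replace $Y_i$ by $Y_i\cup A$ in the first case and by $Y_i\setminus A$ in the second. The new sets still cover $X$, and they show that the image of $X$ in $G/A$ is not titanic. This proves (a) for preimages containing $A$. For preimages disjoint from $A$, it is immediate. ∎

**Lemma 14.** Let $A$ be titanic. If $G\in\mathcal C$, then $G/A\in\mathcal C$. If $G\in\mathcal W$ and $p\ge w$, then $G/A\in\mathcal W$.

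*Proof.* Call $X\subseteq V$ *light* if $X\cap A$ is contained in a subset of $A$ of order less than $d(A)$, and *heavy* otherwise. Supersets of heavy sets are heavy, every heavy set meets $A$, and $V$ is not a union of $p$ light sets. A heavy set $X$ has $d(X\cap A)\ge d(A)$, so (1) gives

$$d(X\cup A)\le d(X).\tag{7}$$

Take a reduced layout witnessing the hypothesis. If some tree edge has two heavy sides, subdivide it by a new node $t$. Otherwise each edge has exactly one heavy side. In that case orient each edge towards its heavy side, and let $t$ be a sink. In both cases, the side towards $t$ of every tree edge is heavy.

Remove the labels in $A$, and attach to $t$ a new leaf labelled by the contracted vertex. If $t$ was a leaf, its label belonged to $A$ and has been removed. So this is a layout of $G/A$.

By (7), no old tree edge increases in order. No side increases in cardinality, since heavy sets meet $A$. Thus the adhesion is at most $w$, and no inner node other than $t$ increases in degree or cost. If $t$ was a leaf or a subdividing node, it now has degree at most $3\le w$ and cost at most $3w\le w^2$, and we are done.

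Otherwise $t$ was an inner node whose branches were all light. This is impossible if its degree was at most $w\le p$, which proves the statement about $\mathcal W$. For $\mathcal C$, we show that the cost of $t$ has not increased.

If some branch of $t$ was a single vertex of $A$ of degree greater than $w$, its disappearance saves $w$, which pays for the new leaf. So assume that the branches $P_1,\dots,P_h$ meeting $A$ all have order at most $w$.

Choose $A_i$ of minimum order subject to $P_i\cap A\subseteq A_i\subseteq A$. Then $d(A_i)<d(A)$. We claim that $\sum_i d(A_i)\ge3d(A)$. If not, then while at least six sets remain, two of them have total order less than $d(A)$ and can be replaced by their union. This ends with a cover of $A$ by at most five subsets of order less than $d(A)$, a contradiction.

Therefore $\sum_i d(P_i\cap A)\ge3d(A)$. Also $\sum_i e(P_i\cap A,P_i\setminus A)\le d(A)$. It follows that

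$$\sum_i d(P_i)=\sum_i\big(d(P_i\setminus A)+d(P_i\cap A)-2e(P_i\cap A,P_i\setminus A)\big)\ge\sum_i d(P_i\setminus A)+d(A).$$

So the cost of $t$ has not increased. ∎

## 5. Linear time

Put

$$K=13w,\qquad q=p^K,\qquad s=(4w+1)q,\qquad \nu=w^2s,\qquad R=4K\nu^2.$$

All these numbers are at most $p^{O(w)}$, and hence at most $2^{O(pw)}$.

**Lemma 15.** Suppose $n\ge R$ and all multiplicities are at most $K$. In time $2^{O(pw)}(n+m)$ one can conclude that $G\notin\mathcal C$, or find at least $n/R$ disjoint titanic sets, each of order at most $K$ and of size between 2 and $R$.

*Proof.* **Witnesses.** We first show that if $G\in\mathcal C$, there are at least $n/(4\nu)$ disjoint sets $Z$ with $s\le|Z|\le\nu$ and $d(Z)\le4w$. We call them *witnesses*. They are used only in the analysis.

Root a reduced layout witnessing $G\in\mathcal C$ at an inner node. Its degrees are at most $w^2$. Repeatedly choose a lowest node with at least $s$ remaining labels below it, and remove those labels as one set. Each set has size between $s$ and $\nu$. Fewer than $s$ labels remain at the end, so we obtain $M\ge n/(2\nu)$ sets.

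An edge of $G$ leaving one of these sets crosses the tree edge above some chosen node, and such tree edges have order at most $w$. The orders of the sets therefore sum to at most $2wM$. At least half of the sets have order at most $4w$.

**Intervals and blocks.** List $V$ in the preorder of a spanning tree of $G$. Cut the list into *blocks* of $\nu$ consecutive vertices, the last possibly shorter. Let $\beta(X)$ be the number of blocks that meet $X$.

The depth-first walk uses each edge of the spanning tree twice. So the list switches between $Z$ and $\bar Z$ at most $2d(Z)$ times, and $Z$ is a union of at most $d(Z)+1$ intervals. Thus every witness $Z$ contains an interval of length $q$ and satisfies

$$d(Z)+\beta(Z)\le4w+2(4w+1)\le K.$$

**The search.** Maintain a set $U$ of used vertices, initially empty. For each interval $S$ of length $q$ in turn, look for a set $X$ with

$$S\subseteq X\subseteq V\setminus U,\qquad d(X)+\beta(X)\le K.\tag{8}$$

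If one exists, record it and add it to $U$. The recorded sets are disjoint and have sizes between $q$ and $K\nu<n$.

Every witness meets a recorded set. Otherwise it would have satisfied (8) for one of its own intervals, and a set containing that interval would have been recorded. So if $G\in\mathcal C$, at least $n/(4K\nu^2)=n/R$ sets are recorded. If there are fewer, we conclude that $G\notin\mathcal C$.

**Each search is local.** Assume $S\cap U=\emptyset$. Then (8) is a minimum cut problem. The vertices of $S$ are sources, and each edge of $G$ has capacity 1 in either direction. Each vertex of $U$ has an arc of infinite capacity to the sink. Each block has an auxiliary node, with arcs of infinite capacity from the vertices of the block and an arc of capacity 1 to the sink. Call the block *saturated* when this last arc carries flow. The minimum cut value is the minimum of $d(X)+\beta(X)$ over $S\subseteq X\subseteq V\setminus U$.

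Perform at most $K+1$ unit augmentations, accessing the network implicitly. Stop each path search as soon as it reaches a vertex of $U$ or of an unsaturated block, since the sink is then directly reachable. A search thus expands only vertices of saturated blocks, of which there are at most $K\nu$.

Every edge scanned without stopping either has both ends in saturated blocks or is the last edge of an earlier augmenting path into $U$. There are at most $K(K\nu)^2+K$ such edges. Hence deciding (8), finding $X$ and resetting the flow take $(K\nu)^{O(1)}$ time.

**Extracting titanic sets.** For each recorded $X$, work in $G/\bar X$, which has size $(K\nu)^{O(1)}$ and can be built in that much time. Start with $A=X$. While Lemma 12 finds a cover of $A$ by at most $p$ subsets of smaller order, replace $A$ by a largest one. This happens at most $K-1$ times. The final set is titanic and has at least $q/p^{K-1}\ge2$ vertices. ∎

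**Proposition 16.** Suppose $n\ge 3$ and all multiplicities are at most $K$. In time $2^{O(pw)}n+O(m)$ one can conclude that $G\notin\mathcal C$, or compute at most $n$ graphs, called *pieces*, with the following properties.

1. Each piece has at most $p^{O(w)}$ vertices and edges.
2. Each piece is obtained from $G$ by contracting disjoint titanic sets.
3. For any $w'\ge w$, layouts of the pieces of width at most $w'$ can be combined, in linear time, into a layout of $G$ of width at most $w'$.

*Proof.* **Contracting.** While the current graph has at least $R$ vertices, apply Lemma 15 and contract the sets it finds. Edges keep their names. For each contracted set, store its vertices and all their incident edges. New vertices have degree at most $K$, so multiplicities remain at most $K$. By Lemma 14, if $G\in\mathcal C$ then every intermediate graph is in $\mathcal C$.

Before each round, reject if the current graph has $n'$ vertices and more than $2Kw^2n'$ edges. To justify this, consider a reduced layout witnessing membership in $\mathcal C$. Each edge of the graph either joins two leaves with a common neighbour or crosses an inner edge. So there are at most $Kw^2n'+wn'$ edges.

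A round takes $2^{O(pw)}n'$ time and removes at least $n'/R$ vertices. The values of $n'$ sum to at most $Rn$, so this phase takes $2^{O(pw)}n+O(m)$ time.

**Undoing the contractions.** To *divide* a graph $H$ along $X$ means to replace it by $H/X$ and $H/\bar X$. The two new vertices are *twin markers*. We undo the contractions one at a time, in reverse order, and maintain a family of pieces with the following invariant.

* The pieces arise from the current graph by successive divisions along cuts of order at most $w$, each with at least two vertices on both sides.
* Every marker represents a titanic set of the current graph.
* Every piece has fewer than $R'=(w^2+1)R$ vertices.

Initially, the fully contracted graph is the only piece.

Each vertex of the current graph occurs as a non-marker in exactly one piece, and we keep a pointer to that occurrence. To undo a contraction, expand the vertex in its piece using the stored edges. By Lemma 13(a), all markers still represent titanic sets. The expanded piece has fewer than $R'+R$ vertices.

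While some piece $H$ has at least $R'$ vertices, divide it as follows. If $G\in\mathcal C$, then $H\in\mathcal C$ by Lemma 14, so Lemma 15 finds $w^2+1$ disjoint titanic sets of $H$, each of size at least 2. Contracting all of them gives a graph in $\mathcal C$. In a reduced layout witnessing this, the $w^2+1$ new vertices cannot all have the same neighbour. So two of the sets, say $A$ and $B$, are separated in $H$ by a cut of order at most $w$.

Find such a pair by maximum flow, together with a set $X$ of minimum order subject to $A\subseteq X\subseteq V(H)\setminus B$. If Lemma 15 rejects or there is no such pair, conclude that $G\notin\mathcal C$. By Lemma 13(b), both $X$ and its complement are titanic in $H$. By repeated use of Lemma 13(a), they represent titanic sets of the current graph. Divide $H$ along $X$.

Both new pieces are smaller than $H$ and have at least three vertices. A division preserves $\sum_H(|V(H)|-2)$, which is at most $n-2$. Hence there are at most $n$ divisions in total. There are also fewer than $n$ expansions. Each of these operations involves a single piece and takes $2^{O(pw)}$ time.

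When all contractions are undone, the invariant gives properties 1 and 2. For property 3, take reduced layouts of the pieces. For each pair of twin markers, delete the two marker leaves and join their neighbours. The new edges have order at most $w$. All other orders, and all degrees, are unchanged. ∎

**Proof of Theorem 1.** We solve the problem in Lemma 4. Apply Proposition 16 with $p=\max(5,w)$. This takes $2^{O(w^2)}n+O(m)$ time and gives pieces of size $w^{O(w)}$. If $G\in\mathcal W$, it does not reject, and every piece is in $\mathcal W$ by Lemma 14.

If $w\ge11$, apply Proposition 7(b) to each piece. This takes $2^{O(w^2)}w^{O(w)}=2^{O(w^2)}$ time per piece. If $w\le10$, the size of the pieces is bounded by an absolute constant, and we use exhaustive search. Reject if some piece is not in $\mathcal W$. Otherwise combine the layouts. ∎

**Proof of Theorem 2.** Again use Lemma 4, and apply Proposition 16 with $p=5$. This takes $2^{O(w)}n+O(m)$ time and gives pieces of size $2^{O(w)}$. If $G\in\mathcal W\subseteq\mathcal C$, it does not reject, and every piece is in $\mathcal C$ by Lemma 14.

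Apply Proposition 7(a) to each piece, in $2^{O(w)}$ time per piece. Reject if some call rejects. Otherwise combine the layouts into one of width at most $2w$. ∎

## 6. The lower bound

Under ETH, Vertex Cover on $N$-vertex graphs of maximum degree at most 3 has no $2^{o(N)}$-time algorithm [8, 9]. We reduce this problem to $2^{o(N)}$ instances of tree-cut width with $w=O(\sqrt N)$.

Let $H$ be such a graph, with $N$ vertices and $M$ edges. We ask whether it has a vertex cover of size at most $\kappa$. Put $g=\lceil\sqrt N\rceil$ and $w=21g$. Colour $H$ greedily with four colours, and cut the colour classes into independent sets $V_1,\dots,V_h$ of size at most $g$, with $h\le g+4$.

For each integer vector $b$ with $0\le b_i\le|V_i|$ and $\sum_i b_i\le\kappa$, build a graph $G_b$ as follows.

* The *core* is a path on $w-2h$ vertices in which every edge has multiplicity $w+1$. Let $z$ be one of its vertices.
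* For each $i$, add two *terminals* $t_i$ and $t_i'$.
* For each $v\in V_i$, add a vertex $v$ with four edges to $t_i$, four edges to $t_i'$, and $3-\deg_H(v)$ edges to $z$.
* For each edge $e=uv$ of $H$, with $u\in V_i$ and $v\in V_j$, add a vertex $x_e$ adjacent to $u,v,t_i,t_j$. Note that $i\ne j$.
* Add edges from the terminals to $z$ until $t_i$ has degree $w-3b_i$ and $t_i'$ has degree $w-3(|V_i|-b_i)$.

Before the last step, each terminal has degree at most $7g$. So it receives at least $11g>w/2$ edges to $z$. Each $v\in V(H)$ has degree 11, and each $x_e$ has degree 4. The graph $G_b$ has size $O(N)$.

The graph $G_b$ is 3-edge-connected. Indeed, all vertices other than the $x_e$ are connected through edges of multiplicity at least 4, and each $x_e$ has four edges to those vertices. By (3), we may therefore work with layouts.

Consider a partition of the non-core vertices into parts $X_i\ni t_i$ and $X_i'\ni t_i'$, for $1\le i\le h$. Call it *regular* if both of the following hold:

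* $V_i\subseteq X_i\cup X_i'$ for every $i$;
* every $x_e$ lies in some part $X_i$ together with an end of $e$.

For a regular partition, $S=\bigcup_i(V_i\cap X_i)$ is a vertex cover of $H$. Every vertex cover arises in this way.

Build each part of a regular partition starting from its terminal. Adding a vertex of $V_i$ raises the order by $11-8=3$. Then adding a vertex $x_e$ changes it by $4-4=0$. Hence

$$d(X_i)=w+3(|S\cap V_i|-b_i),\qquad d(X_i')=w-3(|S\cap V_i|-b_i).\tag{9}$$

**Lemma 17.** $H$ has a vertex cover of size at most $\kappa$ if and only if $\mathrm{tcw}(G_b)\le w$ for some $b$.

*Proof.* Let $S$ be a vertex cover of size at most $\kappa$. Put $b_i=|S\cap V_i|$, and take a regular partition for $S$. By (9), every part has order $w$. Every part has at most $4g+1$ vertices. Take a central node adjacent to the leaves of the core vertices and to one node for each part. Attach the vertices of each part as leaves at its node. This layout has width $w$.

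Conversely, take a reduced layout of $G_b$ of width at most $w$. No inner edge separates two core vertices, so the core leaves have a common neighbour. This node has at most $2h$ other branches. Each has order at most $w$; for singleton branches, this holds because all non-core degrees are at most $w$.

No branch contains two terminals, since it would send more than $w$ edges to $z$. So there are exactly $2h$ non-core branches, $X_i\ni t_i$ and $X_i'\ni t_i'$. We show that they form a regular partition.

Let $I$ be the number of edges lying inside these branches. The degrees of the non-core vertices sum to $2hw+8N+4M$, and the orders of the branches sum to at most $2hw$. Therefore

$$I\ge4N+2M.$$

Call $v\in V_i$ *misplaced* if $v\notin X_i\cup X_i'$, and let $\mu$ be the number of misplaced vertices. The edges between $V(H)$ and the terminals contribute $4(N-\mu)$ to $I$. Each $x_e$ has at most three neighbours in its own branch, and at most two if neither end of $e$ is misplaced. Hence

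$$I\le4(N-\mu)+2M+3\mu=4N+2M-\mu.$$

So $\mu=0$, and every $x_e$ has exactly two neighbours in its branch. These must be an end $u\in V_i$ of $e$ and the terminal $t_i$. The partition is therefore regular. By (9), its vertex cover $S$ has $|S\cap V_i|\le b_i$ for all $i$, so $|S|\le\kappa$. ∎

**Proof of Theorem 3.** Subdivide every edge of $G_b$ once to obtain a simple graph of size $O(N)$. Its 3-edge-connected components are $V(G_b)$ and singletons, and the graph associated with the class $V(G_b)$ is $G_b$ itself. By the proof of Lemma 4, the tree-cut width is unchanged.

There are at most $(g+1)^{g+4}=2^{o(N)}$ vectors $b$, and $w^2=O(N)$. By Lemma 17, an algorithm with running time $2^{o(w^2)}n^{O(1)}$ would solve Vertex Cover on $H$ in time $2^{o(N)}$, contradicting ETH. ∎
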